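\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\eps{\varepsilon}

\begin{document}

\title[Restricted convolutions on curved submanifolds]{Restricted convolution inequalities on curved submanifolds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
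Geba, Greenleaf, Iosevich, Palsson and Sawyer bounded the $L^r$ norm of $F*G$ on a $k$-plane in $\R^n$ by mixed norms of $\widehat F$ and $\widehat G$. We extend their inequality to curved $k$-dimensional graphs $M$. If $K$ measures the curvature of $M$ and the frequencies in the last $n-k$ variables are at most $R$, then, for $p,q\ge2$ and $2\le r<\infty$ with $\frac1p+\frac1q+\frac1r=1$,
$$\|F*G\|_{L^r(M)}\le A_r^k\,(1+CKR)^{\alpha/r}\,\|F\|_{\Lambda^M_{2,p}}\|G\|_{\Lambda^M_{2,q}}.$$
For a plane, $K=0$ and the constant $A_r^k\le 1$ is optimal. For $C^s$ graphs, $1<s\le2$, one has $\alpha=\min\{k/s,n-k\}$, and we show that this is optimal for all $k,n,p,q,r$. For spheres and for the graphs of arbitrary quadratic maps, one can take $\alpha=(n-k)/2$ when $r\ge4$. Dually, for $r>3$ we obtain $L^r$ estimates of Mizohata--Takeuchi type on the sphere and the paraboloid with loss $R^{1/2}$ in every dimension, where the theorem of Carbery, Iliopoulou and Wang gives $R^{\frac{n-1}{n+1}+\eps}$. We also find the sharp loss in the $L^2$ Mizohata--Takeuchi inequality for $C^2$ submanifolds when convexity is not assumed.
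\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic tool for estimating a function through the size of its Fourier transform is the Hausdorff--Young inequality. We normalize by $\widehat F(\zeta)=\int F(z)e^{-2\pi iz\cdot\zeta}dz$. The sharp form of the inequality, due to Babenko and Beckner \cite{Be75}, states that for $2\le r<\infty$,
\begin{equation}\label{HY}
\|\widehat h\|_{L^r(\R^k)}\le A_r^k\,\|h\|_{L^{r'}(\R^k)},\qquad A_r=\Big(\frac{(r')^{1/r'}}{r^{1/r}}\Big)^{1/2},
\end{equation}
with equality for Gaussians. Here $A_2=1$, and $A_r<1$ for $r>2$.

Geba, Greenleaf, Iosevich, Palsson and Sawyer \cite{GGIPS} found an estimate of this kind for the restriction of a convolution to an affine subspace. For a $k$-dimensional linear subspace $H\subset\R^n$, they introduced the norms
$$\|F\|_{\Lambda^H_{a,p}}=\Big(\int_H\Big[\int_{\xi+H^\perp}|\widehat F|^a\Big]^{p/a}d\xi\Big)^{1/p}.$$
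Their main theorem \cite[Thm. 1.3]{GGIPS} says that, for every translate $H'$ of $H$,
\begin{equation}\label{flat}
\|F*G\|_{L^r(H')}\le\|F\|_{\Lambda^H_{2,p}}\|G\|_{\Lambda^H_{2,q}},\qquad \frac1p+\frac1q+\frac1r=1,\quad p,q,r\ge2.
\end{equation}
They also asked for mixed-norm restriction estimates on curves \cite[Problem 6.2]{GGIPS}.

Our purpose is to remove the assumption of flatness from (\ref{flat}) and to measure the cost of doing so. We begin with some notation. Throughout, $1\le k<n$, $m=n-k$, and $B$ is the closed unit ball of $\R^k$. Points are written $z=(x,y)\in\R^k\times\R^m$, frequencies are written $\zeta=(\xi,\eta)$, and
$$\Sigma_R=\{(\xi,\eta):|\eta|\le R\}.$$
For real $s>1$, $C^s$ denotes the usual H\"older class.

\begin{definition}
A \emph{graph} is a set $M=\{(x,\phi(x)):x\in B\}$, where $\phi:B\to\R^m$ is $C^1$, $\phi(0)=0$ and $D\phi(0)=0$. Let $\cT(M)$ be the family of $k$-dimensional linear subspaces parallel to a tangent plane of $M$. Put
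$$\|u\|_{L^r(M)}=\Big(\int_B|u(x,\phi(x))|^r dx\Big)^{1/r},\qquad \|F\|_{\Lambda^M_{a,p}}=\sup_{H\in\cT(M)}\|F\|_{\Lambda^H_{a,p}},$$
and, for $1<s\le2$,
$$K_s(M)=\sup_{x\ne x'}\frac{\|D\phi(x)-D\phi(x')\|}{|x-x'|^{s-1}}.$$
\end{definition}

\begin{definition}
A graph is a \emph{quadric} if either the components of $\phi$ are arbitrary real quadratic forms, or $m=1$ and $M$ is a spherical cap, $\phi(x)=t-\sqrt{t^2-|x|^2}$ with $t\ge2$.
\end{definition}

No condition is placed on the ranks or the signatures of the forms. The following is our main result.

\begin{theorem}\label{main}
Let $p,q\ge2$ and $2\le r<\infty$ satisfy $\frac1p+\frac1q+\frac1r=1$. Let $M$ be a graph, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $1<s\le2$, $K=K_s(M)<\infty$ and $\alpha=\min\{\frac ks,m\}$;
\item[(b)] $M$ is a quadric, $s=2$, $K=K_2(M)$ and $\alpha=m\cdot\max\{\frac12,\frac2r\}$.
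\end{enumerate}
Then, for all $R>0$ and all $F,G\in\cS(\R^n)$ with $\widehat F\widehat G$ supported in $\Sigma_R$,
\begin{equation}\label{mainest}
\|F*G\|_{L^r(M)}\le A_r^k\,(1+CKR)^{\alpha/r}\,\|F\|_{\Lambda^M_{2,p}}\|G\|_{\Lambda^M_{2,q}},
\end{equation}
where $C$ depends only on $n,r$ and $s$.
\end{theorem}

\begin{remark}
If $\phi=0$, then $K=0$ and $R$ plays no role. Letting $R\to\infty$ and using dilations and rigid motions, one recovers (\ref{flat}) with the additional factor $A_r^k$. The omitted case $r=\infty$ is the Cauchy--Schwarz inequality, and holds on any set.
\end{remark}

Thm. \ref{main} will be deduced from a mixed-norm restriction theorem for a single function.

\begin{theorem}\label{single}
Let $\widehat u\in L^1(\R^n)$ be supported in $\Sigma_R$, and let $2\le r<\infty$. In both cases of Thm. \ref{main},
\begin{equation}\label{singleest}
\|u\|_{L^r(M)}\le A_r^k\,(1+CKR)^{\alpha/r}\,\|u\|_{\Lambda^M_{1,r'}}.
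\end{equation}
If $M$ is a quadric and $K=K_2(M)$, then also
\begin{equation}\label{cubic}
\|u\|_{L^3(M)}^3\le C_n(1+KR)^{m/2}\,\|u\|_{\Lambda^M_{1,4/3}}^2\,\|u\|_{\Lambda^M_{1,2}}.
\end{equation}
\end{theorem}

The next result shows that neither the constant for planes nor the exponent in case (a) can be improved.

\begin{theorem}\label{sharp}
Let $p,q,r$ be as in Thm. \ref{main}.
\begin{enumerate}
\item[(i)] For $\phi=0$, the constant $A_r^k$ in (\ref{mainest}) is optimal.
\item[(ii)] Let $s>1$, $\eps>0$ and $\gamma=\min\{\frac ks,m\}$. There is a $C^s$ graph $M$ such that, for every sufficiently large $R$, there are nonzero $F,G\in\cS(\R^n)$, with Fourier transforms supported in $\{|\zeta|\le R\}$, for which
\begin{equation}\label{lower}
\|F*G\|_{L^r(M)}\ge R^{\frac\gamma r-\eps}\,\sup_H\|F\|_{\Lambda^H_{2,p}}\cdot\sup_H\|G\|_{\Lambda^H_{2,q}}.
\end{equation}
The suprema here are over all $k$-dimensional subspaces.
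\item[(iii)] If $m=1$, $k\ge2$ and $s\ge2$, then the conclusion of (ii) holds with $\gamma=\min\{\frac1s\lfloor\frac k2\rfloor,1\}$ for a $C^s$ graph whose Gaussian curvature vanishes nowhere.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $m=1$, $n\ge4$ and $r\ge4$. Then $\alpha=\frac12$ is admissible for every quadric, while no $\alpha<1$ is admissible for all $C^{n-1}$ graphs. The gain in case (b) therefore comes from the algebraic structure of $M$.
\end{remark}

For hypersurfaces, the case $(p,q,r)=(2,\infty,2)$ of (\ref{mainest}) is dual to the Mizohata--Takeuchi inequality, on which there has been much recent work. Carbery, Iliopoulou and Wang \cite{CIW} obtained $\alpha=\frac{n-1}{n+1}+\eps$ for strictly convex $C^2$ hypersurfaces of nonvanishing curvature. Kim and Wang \cite{KW} obtained $\alpha=\frac12+\eps$ for the hyperbolic paraboloid in $\R^3$. In the other direction, Cairo \cite{Ca} showed that some loss occurs on every nonflat $C^2$ hypersurface. Cairo and Zhang \cite{CZ} showed that $\alpha\ge\frac{n-1}{n-1+s}$ is necessary for a dense set of $C^s$ hypersurfaces, for integers $s\ge2$; see also \cite{Fe}. Finally, Cairo, Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{CFKOZZ} proved that a small power is lost even on the sphere and the paraboloid. Variants with other norms appear in \cite{BGNO,Sh}.

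We go beyond these results in two respects. For $n\ge4$ and every $r>2$, we lower the power $\frac{n-1}{n+1}$ in the $L^r$ form of the inequality on the sphere and the paraboloid. For $r=2$, we raise the lower bound for the class of all $C^s$ hypersurfaces from $\frac{n-1}{n-1+s}$ to $\min\{\frac{n-1}s,1\}$, which is sharp when $s\le\max\{2,n-1\}$. We do not improve the upper bound of \cite{CIW} at $r=2$, and we do not claim that the exponent in case (b) is optimal.

Several of the ingredients are borrowed. The constant for planes comes directly from (\ref{HY}). Case (a) is an elementary covering argument, and what is new there is its optimality. Case (b) rests on an $L^4$ computation in the tradition of Zygmund \cite{Zy} and Mockenhaupt--Tao \cite{MT}, and was suggested by Shkredov's theorem \cite{Shk} that the large spectrum of a set contains many additive quadruples. It uses the fact that chords of a quadric with a common midpoint are parallel to one tangent plane, which also underlies the Wigner transforms of \cite{BGNO}. The additional step here is to bound the number of representations of a sum by the flat inequality itself. In Thm. \ref{sharp}, the use of positive definite weights built from a random progression of high rank comes from \cite{Ca,CZ}. Those papers place a small part of the progression on the surface. We place all of it there, by making it a Cantor set on which $D\phi$ vanishes, as in Whitney's example \cite{Wh}.

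In Sec. \ref{weighted} we apply the theorems above to weighted estimates for the extension operator. Their proofs occupy Sec. \ref{proofs}, and Sec. \ref{problems} lists some questions that remain.

\section{Weighted estimates for extension operators}\label{weighted}

The extension operator of a graph $M$ is
$$Eg(\xi,\eta)=\int_Bg(x)\,e^{2\pi i(x\cdot\xi+\phi(x)\cdot\eta)}dx.$$
It is tied to restriction by the identity
\begin{equation}\label{duality}
\int_Bg(x)\,u(x,\phi(x))\,dx=\int_{\R^n}\widehat u\,Eg,\qquad g\in L^1(B),\quad\widehat u\in L^1(\R^n).
\end{equation}
For a Borel weight $w\ge0$ on $\R^n$, set
$$\|w\|_{X(M)}=\sup_{H\in\cT(M)}\ \sup_{\xi\in H}\int_{\xi+H^\perp}w,$$
and let $\|w\|_X$ be the same supremum taken over all $k$-dimensional $H$. When $m=1$, $\|w\|_X$ is the supremum of the X-ray transform of $w$.

The theorem of Carbery, Iliopoulou and Wang \cite{CIW} states that, if $M$ is a strictly convex $C^2$ hypersurface with nonvanishing Gaussian curvature, then for $R\ge1$,
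\begin{equation}\label{CIW}
\int_{|\zeta|\le R}|Eg|^2w\le C_{M,\eps}\,R^{\frac{n-1}{n+1}+\eps}\,\|w\|_X\|g\|_2^2.
\end{equation}
Interpolating with $\|Eg\|_\infty\le\|g\|_1$ gives, for $2\le r<\infty$,
\begin{equation}\label{CIWr}
\int_{|\zeta|\le R}|Eg|^rw\lesssim R^{\beta}\,\|w\|_X\|g\|_{r'}^r
\end{equation}
for every $\beta>\frac{n-1}{n+1}$. We know of no better exponent in the literature, even for the sphere.

\subsection{Quadrics}

For quadrics and $r>3$, the exponent can be taken to depend on the codimension alone.

\begin{theorem}\label{MT}
Let $M$ be a quadric, $K=K_2(M)$ and $3<r<\infty$. Then, for all $R>0$,
\begin{equation}\label{MTest}
\int_{\Sigma_R}|Eg|^rw\le C_{n,r}\,(1+KR)^{m/2}\,\|w\|_{X(M)}\,\|g\|_{r'}^r.
\end{equation}
The corresponding weak type estimate holds for $r=3$.
\end{theorem}

\begin{corollary}\label{sphere}
Let $M$ be a spherical cap or the elliptic paraboloid in $\R^n$. Then (\ref{CIWr}) holds with $\beta=\frac12$ if $r>3$, and with any
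$$\beta>(3-r)\,\frac{n-1}{n+1}+\frac{r-2}2$$
if $2<r\le3$. In particular, if $n\ge4$, then for every $r>2$ it holds with some $\beta<\frac{n-1}{n+1}$.
\end{corollary}

\begin{example}
Let $Q$ be any real quadratic form on $\R^k$. Let $v$ solve the Schr\"odinger equation $2\pi i\,\partial_tv=Q(\nabla)v$ with data $f$, where $\widehat f$ is supported in $B$. Then $v=E\widehat f$ for $\phi=Q$. Hence, for $V\ge0$, $r>3$ and $R\ge1$,
$$\int_{-R}^R\int_{\R^k}|v|^r\,V\,dx\,dt\le C_{Q,r}\,R^{1/2}\,\|\widehat f\|_{r'}^r\ \sup_{x\in\R^k,\,\xi\in B}\int_\R V(x-t\nabla Q(\xi),t)\,dt.$$
\end{example}

\subsection{Proofs of Theorem \ref{MT} and Corollary \ref{sphere}}

We may assume that $\|w\|_{X(M)}=1$, so that $w$ is locally integrable. Fix $\lambda>0$ and a bounded measurable set $Y\subset\Sigma_R$ on which $|Eg|>\lambda$. Write $w(Y)=\int_Yw$, and define $u$ by
$$\widehat u=\mathbf 1_Y\,w\,\overline{Eg}/|Eg|.$$
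For $H\in\cT(M)$ and $\xi\in H$ we have $\int_{\xi+H^\perp}|\widehat u|\le1$. Therefore $\|u\|_{\Lambda^M_{1,a}}\le w(Y)^{1/a}$ for $1\le a<\infty$, and (\ref{cubic}) gives
$$\|u\|_{L^3(M)}^3\lesssim(1+KR)^{m/2}\,w(Y)^2.$$
By (\ref{duality}), $\lambda\,w(Y)\le\|g\|_{3/2}\|u\|_{L^3(M)}$. It follows that
$$\lambda^3\,w(Y)\lesssim(1+KR)^{m/2}\,\|g\|_{3/2}^3.$$
Taking the supremum over $Y$ proves the weak type estimate. Marcinkiewicz interpolation with $\|Eg\|_\infty\le\|g\|_1$ then gives (\ref{MTest}).

The first assertion of Cor. \ref{sphere} is a special case of (\ref{MTest}). For the second, apply the Riesz--Thorin theorem to (\ref{CIW}) and to (\ref{MTest}) with an exponent $r_1>3$. This gives (\ref{CIWr}) for every
$$\beta>\frac{r_1-r}{r_1-2}\cdot\frac{n-1}{n+1}+\frac{r-2}{r_1-2}\cdot\frac12.$$
Now take $r_1$ close to $3$. \qed

\subsection{Submanifolds of finite smoothness}

At $r=2$, our results determine what becomes of (\ref{CIW}) without convexity.

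\begin{corollary}\label{nonconvex}
Let $s>1$ and $\gamma=\min\{\frac ks,m\}$. For each $\eps>0$ there is a $C^s$ graph such that, for all large $R$, some nonzero $g$ and some nonzero $w$ supported in $\{|\zeta|\le R\}$ satisfy
\begin{equation}\label{MTlower}
\int|Eg|^2w\ge R^{\gamma-\eps}\,\|w\|_X\|g\|_2^2.
\end{equation}
If $s\le\max\{2,\frac km\}$, then every $C^s$ graph satisfies
$$\int_{\Sigma_R}|Eg|^2w\le C_MR^\gamma\,\|w\|_{X(M)}\|g\|_2^2,\qquad R\ge1.$$
If $n\ge5$, then for each $\eps>0$ there is a $C^2$ hypersurface with nonvanishing Gaussian curvature for which (\ref{MTlower}) holds with $\gamma=1$.
\end{corollary}

Thus the sharp loss for $C^2$ hypersurfaces is $R^{1/2}$ when $n=2$ and $R$ when $n\ge3$. For $n\ge5$, nonvanishing curvature gives no power saving at all.

To prove the corollary, take $F,G$ from Thm. \ref{sharp} with $(p,q,r)=(2,\infty,2)$ and with $\eps/3$ in place of $\eps$. Put $w=|\widehat G|^2$, so that $\|w\|_X=\sup_H\|G\|^2_{\Lambda^H_{2,\infty}}$. By (\ref{duality}),
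$$\|F*G\|_{L^2(M)}\le\|E\|_{L^2(B)\to L^2(w)}\,\|F\|_2,$$
and the lower bounds follow from (\ref{lower}). For the upper bound, let $\widehat u=hw$, where $h$ is bounded and has bounded support in $\Sigma_R$. The Cauchy--Schwarz inequality gives $\|u\|_{\Lambda^M_{1,2}}\le\|w\|_{X(M)}^{1/2}\|h\|_{L^2(w)}$. Now use (\ref{duality}) and case (a) of (\ref{singleest}), with $\min\{s,2\}$ in place of $s$, and take the supremum over $h$. \qed

\section{Proofs of Theorems \ref{main}, \ref{single} and \ref{sharp}}\label{proofs}

Since $\frac1p+\frac1q=\frac1{r'}$, the Cauchy--Schwarz inequality on each plane $\xi+H^\perp$ and H\"older's inequality in $\xi$ give
$$\|F*G\|_{\Lambda^H_{1,r'}}\le\|F\|_{\Lambda^H_{2,p}}\|G\|_{\Lambda^H_{2,q}}.$$
So Thm. \ref{main} follows from Thm. \ref{single}. In the next two subsections, $u$ is as in Thm. \ref{single}, and implicit constants depend only on $n,r,s$.

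\subsection{Proof of Thm. \ref{single}: flat pieces and case (a)}

Call an affine map $\ell:\R^k\to\R^m$ \emph{admissible} if its linear part is $D\phi(x_0)$ for some $x_0\in B$. Constant maps are admissible, since $D\phi(0)=0$. Put
$$N_r(u)=\sup_{\ell\text{ admissible}}\Big(\int_{\R^k}|u(x,\ell(x))|^rdx\Big)^{1/r}.$$

For a subspace $H$, a point $z_0\in\R^n$ and $z\in H$, we have
$$u(z_0+z)=\int_He^{2\pi iz\cdot\xi}\Big(\int_{\xi+H^\perp}\widehat u(\zeta)\,e^{2\pi iz_0\cdot\zeta}\Big)d\xi.$$
By (\ref{HY}), $\|u\|_{L^r(z_0+H)}\le A_r^k\|u\|_{\Lambda^H_{1,r'}}$. The map $x\mapsto(x,\ell(x))$ has Jacobian at least $1$, and so
\begin{equation}\label{planes}
N_r(u)\le A_r^k\,\|u\|_{\Lambda^M_{1,r'}}.
\end{equation}

\begin{lemma}\label{slab}
Let $S\subset B$ be measurable, let $\ell$ be admissible, and suppose that $|\phi-\ell|\le\sqrt m/R$ on $S$. Then
$$\int_S|u(x,\phi(x))|^rdx\lesssim N_r(u)^r.$$
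\end{lemma}

\begin{proof}
Fix $\Psi\in\cS(\R^m)$ with $\widehat\Psi=1$ on the unit ball. Since $\widehat u$ is supported in $\Sigma_R$,
\begin{equation}\label{reproduce}
u(x,y)=\int_{\R^m}u(x,y')\,R^m\Psi(R(y-y'))\,dy'.
\end{equation}
The function $\Psi^*(t)=\sup_{|e|\le\sqrt m}|\Psi(e-t)|$ is integrable. For $x\in S$, the substitution $y'=\ell(x)+t$ gives
$$|u(x,\phi(x))|\le\int_{\R^m}|u(x,\ell(x)+t)|\,R^m\Psi^*(Rt)\,dt.$$
Each $\ell+t$ is admissible, so Minkowski's inequality completes the proof.
\end{proof}

In both cases of the theorem, $|\phi|\le K$ on $B$. Suppose first that $KR\le1$. By (\ref{reproduce}) and the mean value theorem,
$$|u(x,\phi(x))-u(x,0)|\le KR\int_{\R^m}|u(x,t)|\,R^m\sup_{|e|\le1}|\nabla\Psi(e-Rt)|\,dt.$$
Hence $\|u\|_{L^r(M)}\le(1+C_1KR)N_r(u)$. The function $t\mapsto(1+C_1t)^{r/\alpha}$ is Lipschitz on $[0,1]$, so $1+C_1KR\le(1+CKR)^{\alpha/r}$ for a suitable $C$. Together with (\ref{planes}), this proves (\ref{singleest}) when $KR\le1$.

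When $KR\ge1$, any constant factor can be absorbed by enlarging $C$. It is therefore enough to prove that
\begin{equation}\label{goal}
\|u\|_{L^r(M)}^r\lesssim(1+KR)^\alpha\,\|u\|_{\Lambda^M_{1,r'}}^r.
\end{equation}

In case (a) we partition $B$ in two ways. First, divide it into $O((KR)^{k/s})$ sets of diameter at most $(KR)^{-1/s}$. On each of them, $\phi$ is within $1/R$ of its first order Taylor polynomial at a point of the set. Second, divide it into $O((KR)^m)$ sets according to the cube of side $1/R$ that contains $\phi(x)$. On each of these, $\phi$ is within $\sqrt m/R$ of a constant. Applying Lemma \ref{slab} and (\ref{planes}) to the partition with fewer pieces gives (\ref{goal}).

\subsection{Proof of Thm. \ref{single}: quadrics}

Tile $\R^m$ by half-open cubes $\Delta$ of side $1/R$. For $v\in\R^k$, define the \emph{slice at scale $R$}
$$S(v,\Delta)=\{x\in B:\ v-x\in B,\ \ \phi(x)+\phi(v-x)\in\Delta\}.$$
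It is invariant under $x\mapsto v-x$. The next lemma is the only place where we use that $M$ is a quadric.

\begin{lemma}\label{slices}
For each slice $S=S(v,\Delta)$ there is an admissible $\ell$ with $|\phi-\ell|\le\sqrt m/R$ on $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ contains a point $x_0$, and then $v/2\in B$.

If $\phi$ is quadratic, then $\phi(x)-\phi(v-x)=2D\phi(v/2)(x-v/2)$. Choose $c\in\Delta$ and put
$$\ell(x)=D\phi(v/2)(x-v/2)+c/2.$$
Then $\phi(x)-\ell(x)=\frac12\big(\phi(x)+\phi(v-x)-c\big)$, which has length at most $\sqrt m/R$ on $S$.

For a spherical cap, put $Z(x)=(x,\phi(x)-t)$. Then $|Z(x)|=t$, and the last coordinate of $Z(x)$ lies in $[-t,-\frac{\sqrt3}2t]$. Let $\nu=Z(x_0)+Z(v-x_0)$. Given $x\in S$, write $Z=Z(x)$ and $Z'=Z(v-x)$. We have $Z+Z'=\nu+\delta e_n$ with $|\delta|\le1/R$. Expanding $(Z-Z')\cdot(Z+Z')=0$ gives
$$(2Z-\nu)\cdot\nu=\delta\,(\nu_n-Z_n+Z_n').$$
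Since $|Z_n-Z_n'|\le t\le|\nu_n|$, it follows that $|(Z-\nu/2)\cdot\nu|\le|\nu_n|/R$. In other words, the vertical distance from $Z$ to the hyperplane $\nu/2+\nu^\perp$ is at most $1/R$. The cone over the cap $Z(B)$ is convex, so $\nu$ is a positive multiple of a point of that cap. Hence $\nu^\perp\in\cT(M)$, and the hyperplane, translated by $te_n$, is the graph of the required $\ell$.
\end{proof}

A weight that is small on every slice gives an improved bound for $E$.

\begin{lemma}\label{L4}
Let $\omega\ge0$ be a bounded measurable function on $B$ with $\int_S\omega\le W$ for every slice $S$ at scale $R$. If $g$ vanishes where $\omega$ does, then
\begin{align}
\|Eg\|_{L^r(\Sigma_R)}&\lesssim R^{\frac mr}\,W^{\frac12-\frac1r}\,\big\|g\,\omega^{\frac1r-\frac12}\big\|_2,&&2\le r\le4,\label{low}\\
\|Eg\|_{L^r(\Sigma_R)}&\lesssim R^{\frac mr}\,W^{\frac1r}\,\big\|g\,\omega^{-\frac1r}\big\|_{\frac r{r-2}},&&4\le r\le\infty.\label{high}
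\end{align}
\end{lemma}

\begin{proof}
For $r=2$ this is Plancherel's theorem in $\xi$, and for $r=\infty$ it is the bound $\|Eg\|_\infty\le\|g\|_1$. By the Riesz--Thorin theorem with change of weights \cite{St56}, applied on the set $\{\omega>0\}$, it suffices to treat $r=4$. There the two estimates coincide.

Extend $g$ by zero. Let $\mu_v$ be the image of the complex measure $g(x)g(v-x)\,dx$ under the map $x\mapsto\phi(x)+\phi(v-x)$. Then
$$Eg(\xi,\eta)^2=\int_{\R^k}e^{2\pi iv\cdot\xi}\,\widehat{\mu_v}(-\eta)\,dv,$$
and Plancherel's theorem in $\xi$ gives
$$\int_{\Sigma_R}|Eg|^4=\int_{\R^k}\int_{|\eta|\le R}|\widehat{\mu_v}(\eta)|^2\,d\eta\,dv.$$
Take $\Theta\in\cS(\R^m)$ with $\Theta\ge0$, with $\Theta\ge1$ on the unit ball, and with $\widehat\Theta$ supported in the unit ball. Inserting $\Theta(\eta/R)$ and expanding the square, we find
$$\int_{|\eta|\le R}|\widehat{\mu_v}|^2\lesssim R^m\,(|\mu_v|\times|\mu_v|)\{(c,c'):|c-c'|\le1/R\}\lesssim R^m\sum_\Delta|\mu_v|(\Delta)^2.$$
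Put $h=|g|^2\omega^{-1/2}$ and $S=S(v,\Delta)$. By the Cauchy--Schwarz inequality,
$$|\mu_v|(\Delta)^2\le\int_Sh(x)h(v-x)\,dx\cdot\int_S\omega(x)^{1/2}\omega(v-x)^{1/2}\,dx.$$
The last integral is at most $\int_S\omega\le W$, by the symmetry of $S$. For fixed $v$ the slices are disjoint. Summing in $\Delta$ and integrating in $v$ therefore gives
$$\int_{\Sigma_R}|Eg|^4\lesssim R^m\,W\,\|h\|_1^2=R^m\,W\,\|g\,\omega^{-1/4}\|_2^4.\qedhere$$
\end{proof}

We now prove (\ref{goal}) in case (b), together with (\ref{cubic}). The first step is to localize in $y$. Fix $\chi\in\cS(\R^m)$ with $|\chi|\ge1$ on the unit ball and with $\widehat\chi$ supported in the unit ball. Put
$$L=K+1/R,\qquad u_1(x,y)=u(x,y)\chi(y/L),\qquad U(x)=u_1(x,\phi(x)).$$
Then $|U(x)|\ge|u(x,\phi(x))|$ on $B$, and $|u_1|\lesssim|u|$ everywhere. Also $\widehat{u_1}$ is the convolution in $\eta$ of $\widehat u$ with $L^m\widehat\chi(L\,\cdot)$. It is therefore integrable and supported in $\Sigma_{2R}$. Since $\R^k\times\{0\}\in\cT(M)$, Minkowski's inequality gives
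$$\|\widehat{u_1}\|_{r'}\lesssim L^{m/r}\,\|u\|_{\Lambda^M_{1,r'}}.$$
Combining this with (\ref{duality}), we have, for all bounded $g$ and all $2\le r<\infty$,
\begin{equation}\label{pairing}
\Big|\int_BgU\Big|\lesssim L^{m/r}\,\|u\|_{\Lambda^M_{1,r'}}\,\|Eg\|_{L^r(\Sigma_{2R})}.
\end{equation}
Next apply Lemmas \ref{slices} and \ref{slab} to $u_1$, with $2R$ in place of $R$. By (\ref{planes}), every slice $S$ at scale $2R$ satisfies
\begin{equation}\label{onslice}
\int_S|U|^r\lesssim N_r(u_1)^r\lesssim N_r(u)^r\le\|u\|_{\Lambda^M_{1,r'}}^r.
\end{equation}

Write $\cN=\|u\|_{\Lambda^M_{1,r'}}$ and $I=\int_B|U|^r$. The latter is finite because $U$ is bounded. We use Lemma \ref{L4} at scale $2R$, with
$$g=\overline U|U|^{r-2},\qquad\omega=|U|^r.$$
By (\ref{onslice}) we may take $W\lesssim\cN^r$.

If $2\le r\le4$, then $\|g\omega^{\frac1r-\frac12}\|_2=I^{1/2}$. So (\ref{pairing}) and (\ref{low}) give
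$$I\lesssim(LR)^{m/r}\,\cN^{r/2}\,I^{1/2},\qquad\text{that is,}\qquad I\lesssim(LR)^{2m/r}\,\cN^r.$$
If $r\ge4$, then $\|g\omega^{-\frac1r}\|_{\frac r{r-2}}=I^{1-2/r}$. So (\ref{pairing}) and (\ref{high}) give
$$I\lesssim(LR)^{m/r}\,\cN^2\,I^{1-2/r},\qquad\text{that is,}\qquad I\lesssim(LR)^{m/2}\,\cN^r.$$
As $LR=1+KR$, this is (\ref{goal}).

For (\ref{cubic}), take instead
$$I=\int_B|U|^3,\qquad g=\overline U|U|,\qquad\omega=|U|^2.$$
Then $\|g\omega^{-1/4}\|_2=I^{1/2}$, and (\ref{onslice}) with $r=2$ allows $W\lesssim\|u\|_{\Lambda^M_{1,2}}^2$. Using (\ref{pairing}) and (\ref{low}) with $r=4$, we obtain
$$I\lesssim(LR)^{m/4}\,\|u\|_{\Lambda^M_{1,4/3}}\,\|u\|_{\Lambda^M_{1,2}}^{1/2}\,I^{1/2}.$$
This proves (\ref{cubic}), and with it Thms. \ref{single} and \ref{main}. \qed

\subsection{Proof of Thm. \ref{sharp}}

For (i), fix a real $\psi\in C_0^\infty(\R^m)$, supported in $\{|\eta|\le R\}$, with $\|\psi\|_2=1$. If $r>2$, then $p$ and $q$ are finite, and we put
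$$\widehat F=e^{-\pi t|\xi|^2/p}\psi(\eta),\qquad\widehat G=e^{-\pi t|\xi|^2/q}\psi(\eta).$$
Then $(F*G)(x,0)$ is the inverse Fourier transform of $e^{-\pi t|\xi|^2/r'}$. The $L^{r'}$ norm of this Gaussian equals $\|F\|_{\Lambda^M_{2,p}}\|G\|_{\Lambda^M_{2,q}}$, and there is equality in (\ref{HY}). As $t\to0$, the proportion of $\int|(F*G)(x,0)|^rdx$ coming from $B$ tends to $1$, which proves the claim. The same argument works for $r=2$. If one of $p,q$ is infinite, the corresponding Gaussian is replaced by $e^{-\pi t^2|\xi|^2}$.

Parts (ii) and (iii) both come from the following construction.

\begin{proposition}\label{cantor}
Let $1\le d\le k$, $s>1$ and $\eps>0$. There exist a $C^s$ map $f:\R^d\to\R^{n-d}$, with $f(0)=0$ and $Df(0)=0$, and a compact subset $\cC$ of $\{(x',f(x')):x'\in\R^d\}\cap\{|z|\le\frac12\}$, with the following property. Every $k$-dimensional graph $M\supset\cC$ satisfies the conclusion of Thm. \ref{sharp}(ii) with $\gamma=\min\{\frac ds,m\}$.
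\end{proposition}

For (ii), take $d=k$ and $\phi=f$. For (iii), take $d=\lfloor k/2\rfloor$, and write
$$x=(x',x'',x''')\in\R^d\times\R^d\times\R^{k-2d},\qquad f=(f_1,f_2,f_3)\in\R^d\times\R^{k-2d}\times\R.$$
The graph of
$$\phi(x)=x'\cdot(x''-f_1(x'))+|x'''-f_2(x')|^2+f_3(x')$$
contains $\cC$, and $\phi(0)=0$, $D\phi(0)=0$. The Hessian of $\phi$ has the block form
$$\begin{pmatrix}*&I&*\\ I&0&0\\ *&0&2I\end{pmatrix},$$
whose determinant is $\pm2^{k-2d}\ne0$. It remains to prove the proposition.

\subsection{Proof of Proposition \ref{cantor}}

Let $\sigma>s$ be a noninteger, let $0<\tau<1$, and let $D\ge2$ be an integer. These three parameters will be chosen at the end. Put
$$c=\frac1{8dD},\qquad\rho=\min\Big\{c,\ \big(2(2D)^d\big)^{-\frac1{\sigma m}}\Big\},\qquad R_J=\rho^{-\sigma J},$$
so that
\begin{equation}\label{half}
(2D)^d\rho^{\sigma m}\le\tfrac12.
\end{equation}
From now on, implicit constants may depend on everything except $J$ and the subspace $H$.

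\medskip\noindent{\bf The set $\cC$.}
Consider indices $i=(j,l)$, with $j\ge1$ and $1\le l\le d$, ordered lexicographically. We call $j$ the \emph{level} of $i$. Let $\theta_i$ be independent random vectors, uniformly distributed in the unit ball of $\R^n$, and set
$$v_i=\rho^je_l+c\rho^{\sigma j}\theta_i.$$
An \emph{array} is a family of integers $b=(b_i)$ with $|b_i|<D$. Put $V(b)=\sum_ib_iv_i$ and
$$\cC=\{V(b):0\le b_i<D\text{ for all }i\}.$$

Suppose that the first nonzero entry of an array $b$ has level $j$. We estimate three contributions to $V(b)$.
\begin{itemize}
\item The terms $b_i\rho^je_l$ of level $j$ sum to a vector in $\R^d\times\{0\}$ of length between $\rho^j$ and $dD\rho^j$.
\item The corresponding terms of higher level sum to a vector in $\R^d\times\{0\}$ of length at most $2dD\rho^{j+1}\le\rho^j/4$.
\item The random terms sum to a vector of length at most $2cdD\rho^{\sigma j}=\rho^{\sigma j}/4$.
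\end{itemize}
Writing $V(b)=(V',V'')\in\R^d\times\R^{n-d}$, we conclude that
\begin{equation}\label{sep}
|V'|\ge\tfrac12\rho^j,\qquad|V''|\le\tfrac14\rho^{\sigma j},\qquad|V(b)|\le\tfrac12.
\end{equation}

The difference of two points of $\cC$ is of the form $V(b)$. So $\cC$ is the graph of a function $f$, defined on a compact set $\cC'\subset\R^d$, such that $f(0)=0$ and $|f(x_1')-f(x_2')|\le2^\sigma|x_1'-x_2'|^\sigma$. This says that $f$, with all derivatives of orders $1,\dots,\lfloor\sigma\rfloor$ prescribed to be zero, belongs to the Whitney class $\mathrm{Lip}(\sigma,\cC')$. By Whitney's extension theorem \cite[Ch. VI, Thm. 4]{St70}, it extends to a $C^\sigma$ map on $\R^d$ with $Df=0$ on $\cC'$. In particular $f\in C^s$ and $Df(0)=0$.

\medskip\noindent{\bf Points near a plane.}
A \emph{$J$-array} is an array whose entries of level greater than $J$ vanish. Let $P_H$ denote the orthogonal projection onto $H^\perp$.

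\begin{lemma}\label{count}
Almost surely, for all sufficiently large $J$ and every $k$-dimensional subspace $H$, the number of $J$-arrays $b$ with $|P_HV(b)|\le1/R_J$ is $O(R_J^{m\tau})$.
\end{lemma}

\begin{proof}
Fix an integer $T\ge1$ with $2^{-\tau T}\rho^{-\sigma n^2}\le\frac12$. The \emph{head} of a $J$-array is its restriction to the levels $j\le(1-\tau)J$. Call $H$ \emph{bad} if there are $J$-arrays $b^1,\dots,b^T$ with linearly independent heads such that
\begin{equation}\label{bad}
|P_HV(b^t)|\le2/R_J,\qquad1\le t\le T.
\end{equation}
We shall use the following fact twice. A linear space of dimension $t$ contains at most $(2D)^t$ integer vectors with entries of size less than $D$, because some $t$ coordinates determine its elements.

We first bound the probability that a fixed $H$ is bad. Regard $b^1,\dots,b^T$ as the rows of a $T\times dJ$ matrix. Call a column a \emph{pivot} if it is not in the span of the preceding columns. Since the heads are independent, there are exactly $T$ pivots $i_1<\dots<i_T$, and their levels satisfy $j_t\le(1-\tau)J$.

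Fix such a matrix, and condition on all $\theta_i$ other than $\theta_{i_1},\dots,\theta_{i_T}$. The vectors $P_H\theta_{i_t}$ are independent and have bounded densities on $H^\perp$. The vector $(P_HV(b^t))_{t\le T}\in(H^\perp)^T$ is an affine function of them. The pivot columns form an invertible integer matrix, so the Jacobian of this function is at least $\prod_t(c\rho^{\sigma j_t})^m$. Hence (\ref{bad}) has probability
$$\lesssim\prod_{t=1}^T\big(\rho^{-\sigma j_t}/R_J\big)^m=\prod_{t=1}^T\rho^{\sigma m(J-j_t)}.$$

Next we count the matrices with given pivot positions. The pivot columns can be chosen in at most $(2D)^{T^2}$ ways. Any other column lies in the span of the preceding pivots, so it can be chosen in at most $(2D)^t$ ways if $t$ pivots precede it. The pivot $i_t$ precedes at most $d(J-j_t+1)$ columns. So the number of matrices is
$$\lesssim\prod_{t=1}^T(2D)^{d(J-j_t)}.$$
There are at most $(dJ)^T$ choices of pivot positions. Using (\ref{half}) and $J-j_t\ge\tau J$, we conclude that
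$$\mathbb P(H\text{ is bad})\lesssim J^T\,2^{-\tau JT}.$$

Choose $O(R_J^{n^2})$ subspaces $H_0$ such that every $P_H$ is within $1/R_J$, in operator norm, of some $P_{H_0}$. By the choice of $T$, the probability that one of them is bad is $O(J^T2^{-J})$. By the Borel--Cantelli lemma, almost surely none of them is bad once $J$ is large.

For such a $J$, let $H$ be arbitrary and take $H_0$ as above. Since $|V(b)|\le\frac12$, the condition $|P_HV(b)|\le1/R_J$ implies $|P_{H_0}V(b)|\le2/R_J$. The heads of all such $b$ therefore span a space of dimension less than $T$, and there are at most $(2D)^T$ different heads. Each head can be completed in at most $(2D)^{d(\tau J+1)}$ ways. This is $O(R_J^{m\tau})$ by (\ref{half}).
\end{proof}

\noindent{\bf The functions $F$ and $G$.}
Fix $(\theta_i)$ for which Lemma \ref{count} holds, let $J$ be large, and write $R=R_J$. Let $\cC_J\subset\cC$ consist of the points $V(b)$ with $b$ a nonnegative $J$-array. By (\ref{sep}) there are $N=D^{dJ}$ such points, and their projections to $\R^d$ are $\frac1{2R}$-separated.

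Take an even $\psi\in\cS(\R^n)$ with $\psi\ge0$, $\psi(0)>0$ and $\widehat\psi$ supported in the unit ball. Put
$$F(z)=\sum_{a\in\cC_J}R^n\psi(R(z-a)),\qquad G(z)=F(-z).$$
Then $|\widehat G|=|\widehat F|$, and both transforms are supported in $\{|\zeta|\le R\}$.

Choose $\Theta\in\cS(\R^n)$ with $\Theta\ge|\widehat\psi|^2$ and with $\widehat\Theta$ supported in the unit ball. For every $H$ and every $\xi\in H$,
$$\int_{\xi+H^\perp}|\widehat F|^2\le\sum_{a,a'\in\cC_J}\int_{\xi+H^\perp}e^{-2\pi i(a-a')\cdot\zeta}\,\Theta(\zeta/R).$$
Each integral on the right is $O(R^m)$, and it vanishes unless $|P_H(a-a')|\le1/R$. By Lemma \ref{count}, each $a$ has $O(R^{m\tau})$ such partners $a'$. So the left side is $O(NR^{m+m\tau})$. It is also zero when $|\xi|>R$. Consequently,
\begin{equation}\label{upperFG}
\sup_H\|F\|_{\Lambda^H_{2,p}}\cdot\sup_H\|G\|_{\Lambda^H_{2,q}}\lesssim R^{\frac kp+\frac kq}\,NR^{m+m\tau}=NR^{n-\frac kr+m\tau}.
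\end{equation}

On the other hand,
$$(F*G)(z)=\sum_{a,a'\in\cC_J}R^n(\psi*\psi)(R(z-a+a')),$$
and all the terms are nonnegative. At least $2^{-dJ}N$ points of $\cC_J$ have all their digits $b_i$ at most $D/2$. Each of these can be written as $a-a'$, with $a,a'\in\cC_J$, in at least $2^{-dJ}N$ ways. These points lie on $M$ and in $\{|z|\le\frac12\}$, and $\phi$ is Lipschitz. So $(F*G)(x,\phi(x))\gtrsim2^{-dJ}NR^n$ on at least $2^{-dJ}N$ disjoint balls in $B$ of radius comparable to $1/R$. Therefore
\begin{equation}\label{lowerFG}
\|F*G\|_{L^r(M)}\gtrsim4^{-dJ}\,N^{1+\frac1r}\,R^{n-\frac kr}.
\end{equation}

By (\ref{upperFG}) and (\ref{lowerFG}), the ratio of $\|F*G\|_{L^r(M)}$ to the product of the two suprema is
$$\gtrsim4^{-dJ}D^{dJ/r}R^{-m\tau}=R^{\kappa},\qquad\kappa=\frac1r\cdot\frac{d\log D}{\log\rho^{-\sigma}}-\frac{d\log4}{\log\rho^{-\sigma}}-m\tau.$$
Since $\rho^{-\sigma}=\max\{(8dD)^\sigma,(2(2D)^d)^{1/m}\}$, we have
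$$\kappa\to\frac1r\min\Big\{\frac d\sigma,m\Big\}-m\tau\qquad\text{as }D\to\infty.$$
Choose $\sigma$ close to $s$, then $\tau$ small, and then $D$ large, so that $\kappa\ge\frac\gamma r-\frac\eps2$. For a general large $R$, use the largest $R_J\le R$, which is comparable to $R$. This gives (\ref{lower}), and completes the proofs of Prop. \ref{cantor} and Thm. \ref{sharp}. \qed

\section{Further remarks and open problems}\label{problems}

The flat inequality (\ref{flat}) enters the curved problem in two ways. Applied to small caps, it gives case (a), and Thm. \ref{sharp} shows that nothing more can be said for general $C^2$ graphs. Applied to the slices of a quadric, which are flat although they need not have small diameter, it gives case (b). The second estimate improves on the first when $k>m$ and $r$ is large. Two questions are left open.

\begin{problem}
Determine the best exponent in (\ref{MTest}) for the sphere. In particular, as $n\to\infty$, does the best exponent at $r=2$ stay bounded away from $1$, as it does for every $r>2$ by Cor. \ref{sphere}?
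\end{problem}

\begin{problem}
Determine the best $\alpha$ in (\ref{mainest}) for the class of $C^s$ graphs when $s>\max\{2,k/m\}$. By Thm. \ref{sharp} it is at least $k/s$. For hypersurfaces and $r=2$, this bound cannot be the answer for large $s$, because of the power loss found in \cite{CFKOZZ}.
\end{problem}

\end{document}
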